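\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CE}{\mathrm{CE}}

\title{Consistency and inconsistency of maximum likelihood estimation\\ for dynamical systems observed with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGoff, Mukherjee, Nobel and Pillai proved that maximum likelihood estimation is consistent for noisy dynamical systems satisfying a mixing condition and an exponential identifiability condition. They left open the case of Young towers with exponential tails. We show that the identifiability condition is superfluous for ergodic families, and we replace it in general by a sharp condition. We also prove a consistency theorem that assumes no mixing and applies to dispersing billiards and intermittent maps. Finally, we show that the mixing condition cannot simply be deleted, and that the extension to all Young towers with exponential tails is false. For the quadratic family with Gaussian noise, maximum likelihood is inconsistent on every compact positive measure set of Collet--Eckmann parameters whose growth rate is close enough to $2$.
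\end{abstract}

\section{Introduction}

A deterministic system observed with noise is a hidden Markov model with a degenerate transition kernel, and the usual likelihood theory for such models does not cover it. McGoff, Mukherjee, Nobel and Pillai \cite[Theorem 3.1]{MMNP} proved that the maximum likelihood estimator (MLE) is nevertheless consistent under six conditions, recalled in Section~\ref{sec:main}. Four of these concern ergodicity, integrability and continuity. The substantial ones are a mixing condition (S5) and an exponential identifiability condition (S6), which they verified for uniformly hyperbolic systems. In their concluding section they single out systems modeled by Young towers with exponential tails \cite{Young98} as an attractive class that their proof does not reach. The examples they name are quadratic maps, H\'enon maps and billiards.

This paper examines both conditions and settles two of those three examples.

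Our first result (Theorem~\ref{thm:main}) removes (S6) for ergodic families. For general families it replaces (S6) by the requirement that the true law not be absolutely continuous with respect to a false one. This requirement is also necessary when the other hypotheses hold at every parameter.

Our second result (Theorem~\ref{thm:gibbs}) dispenses with both (S5) and (S6). It assumes instead a one-sided Gibbs bound for the invariant measures, and it asks only a weak form of continuity of the observation densities. It gives consistency for every continuous family of finite horizon dispersing billiards (Theorem~\ref{thm:billiard}) and for intermittent maps, which mix at a polynomial rate (Theorem~\ref{thm:lsv}).

Our third result (Theorem~\ref{thm:quad}) shows that consistency fails for quadratic maps observed with Gaussian noise, even when every condition other than (S5) holds. The reason is that a typical orbit segment of length $n$ is shadowed with probability about $2^{-n}$, whereas the critical orbit is shadowed with probability at least of order $2^{-n/2}$. A positive measure set of parameters contains enough critical orbits to imitate the data, and the likelihood rewards the imitation.

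\subsection{Previous work}

The closest earlier work is \cite{MMNP}, which builds on the treatment of hidden Markov models by Douc, Moulines, Olsson and van Handel \cite{DMOvH}. Later papers prove posterior consistency for hidden Gibbs processes \cite{MMN} and for hypermixing processes \cite{SuM}, and study inference for parametrized Gibbs measures \cite{DKLL}. We know of no later weakening of the hypotheses of \cite[Theorem 3.1]{MMNP}, and of no consistency or inconsistency theorem for the marginal likelihood in the three families considered here.

McGoff and Nobel \cite{MN} showed that least squares can be inconsistent for families of positive entropy, because the fitted orbit tracks the noise. Least squares optimizes freely over the initial condition, while the marginal likelihood integrates it out. Our counterexample shows that a related kind of overfitting survives this integration.

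Several ingredients are borrowed. The block decomposition in Proposition~\ref{prop:block} is that of \cite{MMNP}. The use of subadditivity to relate a vanishing relative entropy rate to absolute continuity is familiar for decoupled measures on finite alphabets; see \cite{BJPP}, and \cite{Raq} for subadditivity with gaps. Bounding large deviations by a pressure goes back to Kifer \cite{Kifer} and Young \cite{Young90}, and pressure was applied to posterior consistency in \cite{MMN}. The billiard theorem relies on the uniqueness of equilibrium states proved by Baladi and Demers \cite{BD}.

\subsection{Organization}

Section~\ref{sec:setting} fixes notation. Section~\ref{sec:main} states the strengthened form of the theorem of \cite{MMNP}, and Section~\ref{sec:gibbs} states the theorem without mixing. Section~\ref{sec:examples} presents the three families of examples. The general results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} lists what remains open. The proofs for the examples are in Appendices \ref{app:lsv}--\ref{app:quad}.

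\section{Setting and notation}\label{sec:setting}

The parameter space $\Theta$ is a compact metric space. The state space $\sX$ and the observation space $\sY$ are Polish. Each $\theta$ specifies a measurable map $T_\theta:\sX\to\sX$, an invariant probability measure $\mu_\theta$, and jointly measurable probability densities $g_\theta(\cdot\mid x)$ with respect to a $\sigma$-finite measure $\nu$ on $\sY$. Under $\theta$, the state $X_0$ has law $\mu_\theta$ and $X_j=T_\theta^jX_0$. Given $X_0$, the observations $Y_j$ are independent with densities $g_\theta(\cdot\mid X_j)$. Writing $y_i^j=(y_i,\dots,y_j)$, we put
\[
p_\theta(y_0^{n-1}\mid x)=\prod_{j=0}^{n-1}g_\theta(y_j\mid T_\theta^jx),\qquad
p_\theta(y_0^{n-1})=\int p_\theta(y_0^{n-1}\mid x)\,d\mu_\theta(x),
\]
and $\gamma_\theta(y)=\sup_xg_\theta(y\mid x)$. As in \cite{MMNP}, suprema are understood as universally measurable functions.

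Let $\P_\theta$ be the law of $(Y_j)_{j\ge0}$. The true parameter is $\theta_0$, and $[\theta_0]=\{\theta:\P_\theta=\P_{\theta_0}\}$. We abbreviate $p_{\theta_0},\P_{\theta_0},\E_{\theta_0}$ to $p_0,\P_0,\E_0$, and ``almost surely'' refers to $\theta_0$. The relative entropy of $m$ observations is
\[
D_m(\theta)=\E_0\log\frac{p_0(Y_0^{m-1})}{p_\theta(Y_0^{m-1})}\in[0,\infty].
\]

\begin{defn}
Estimators $\hat\theta_n=\hat\theta_n(Y_0^{n-1})$ form an \emph{approximate MLE} if, almost surely,
\[
\tfrac1n\log p_{\hat\theta_n}(Y_0^{n-1})\ge\sup_\theta\tfrac1n\log p_\theta(Y_0^{n-1})-o(1).
\]
A sequence of estimators is \emph{consistent} if almost surely all its limit points lie in $[\theta_0]$.
\end{defn}

\section{Consistency of MLE}\label{sec:main}

The hypotheses of \cite[Theorem 3.1]{MMNP} are as follows.
\begin{itemize}
\item[(S1)] The measure $\mu_{\theta_0}$ is ergodic for $T_{\theta_0}$.
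\item[(S2)] Both $\E_0\log^+\gamma_{\theta_0}(Y_0)$ and $\E_0|\log p_0(Y_0)|$ are finite.
\item[(S3)] Every $\theta'\notin[\theta_0]$ has a neighborhood $U$ with $\E_0\sup_{\theta\in U}\log^+\gamma_\theta(Y_0)<\infty$.
\item[(S4)] For every $\theta'\notin[\theta_0]$ and every $n$, the map $\theta\mapsto p_\theta(Y_0^{n-1})$ is almost surely upper semicontinuous at $\theta'$.
\item[(S5)] There are $\ell\ge0$ and measurable $C_m:\Theta\times\sY^m\to\R_+$ such that, for $m,t\ge1$ and $w_0,\dots,w_t\in\sY^m$,
\begin{equation}\label{eq:mix}
\int\prod_{j=0}^tp_\theta\big(w_j\mid T_\theta^{j(m+\ell)}x\big)\,d\mu_\theta(x)\le\prod_{j=0}^tC_m(\theta,w_j)\,p_\theta(w_j).
\end{equation}
Moreover, every $\theta'\notin[\theta_0]$ has a neighborhood $U$ for which $\sup_m\kappa_m<\infty$, where $\kappa_m=\E_0\sup_{\theta\in U}\log C_m(\theta,Y_0^{m-1})$.
\item[(S6)] For every $\theta\notin[\theta_0]$ there are sets $A_n\subset\sY^n$ with $\liminf_n\P_0(A_n)>0$ and $\limsup_n\frac1n\log\P_\theta(A_n)<0$.
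\end{itemize}
In (S5) the blocks have length $m$ and the gaps have length $\ell$, which is how the condition is used in \cite[Proposition 6.3]{MMNP}. We introduce one further condition.
\begin{itemize}
\item[(I)] For every $\theta\notin[\theta_0]$, the law $\P_0$ is not absolutely continuous with respect to $\P_\theta$.
\end{itemize}
Condition (S6) implies (I).

\begin{thm}\label{thm:main}
Assume \textup{(S1)--(S4)}.
\begin{itemize}
\item[\textup{(a)}] If \textup{(S5)} and \textup{(I)} hold, then every approximate MLE is consistent. Condition \textup{(I)} holds automatically if every $\mu_\theta$ is ergodic.
\item[\textup{(b)}] If \textup{(S3)--(S5)} hold at every $\theta'\in\Theta$, then \textup{(I)} is also necessary for every approximate MLE to be consistent.
\item[\textup{(c)}] If \textup{(S6)} holds, then every approximate MLE is consistent under the weaker form of \textup{(S5)} that allows $\ell=\ell_m=o(m)$ and requires only $\limsup_m\kappa_m/m\le0$.
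\end{itemize}
\end{thm}

\begin{rmk}
For ergodic families, part (a) says that (S1)--(S5) alone suffice. The large deviation estimates used in \cite[Section 4.3]{MMNP} to verify (S6) are therefore not needed.
\end{rmk}

Theorem~\ref{thm:quad} will show that (S5) cannot be deleted in the same way. It can be deleted if the estimator is changed. The following variant of Ryd\'en's split data likelihood \cite{Ryden} gives little weight to long blocks:
\[
\Lambda_n(\theta)=\frac1n\sum_{m=1}^n2^{-m}\sum_{i=0}^{n-m}\log p_\theta(Y_i^{i+m-1}).
\]

\begin{prop}\label{prop:split}
Under \textup{(S1)--(S4)}, any estimators $\tilde\theta_n$ satisfying $\Lambda_n(\tilde\theta_n)\ge\sup_\theta\Lambda_n(\theta)-o(1)$ almost surely are consistent.
\end{prop}

\section{Consistency without mixing}\label{sec:gibbs}

We now give conditions on the dynamics that replace (S2)--(S6). Let $\cI$ be a finite alphabet, let $\Sigma$ be $\cI^\Z$ or $\cI^\N$, and let $S$ denote the shift. We let $S$ act on $\Theta\times\Sigma$ through the second coordinate. For $w\in\cI^n$, let $[w]=\{\omega:\omega_0^{n-1}=w\}$. For a function $\psi$, let $\psi_n=\sum_{j<n}\psi\circ S^j$. The entropy of an invariant probability measure $\rho$ is denoted $h(\rho)$.

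\begin{defn}
A \emph{symbolic model} for $(T_\theta,\mu_\theta)_{\theta\in\Theta}$ consists of a closed set $Z\subset\Theta\times\Sigma$, a continuous map $\pi:Z\to\sX$, and an invariant probability measure $\tilde\mu_\theta$ on each fiber $Z_\theta$. We require that $SZ\subset Z$, with equality in the two-sided case, and that $(\pi S^jz)_{j\ge0}$ have the law of $(T_\theta^jX_0)_{j\ge0}$ when $z$ has law $\tilde\mu_\theta$.
\end{defn}

The subshift $Z_\theta$ may vary with $\theta$ and need not be of finite type. Consider the following conditions.
\begin{itemize}
\item[(G1)] \emph{Upper Gibbs bound.} There are an upper semicontinuous $\psi:Z\to[-\infty,\infty)$ and numbers $\varepsilon_n\to0$ such that, for all $\theta$, $n$ and $w\in\cI^n$,
\[
\tilde\mu_\theta[w]\le e^{n\varepsilon_n}\sup_{Z_\theta\cap[w]}e^{\psi_n}.
\]
\item[(G2)] \emph{Entropy inequality.} For every $\theta$, every invariant probability measure $\rho$ on $Z_\theta$ satisfies $h(\rho)+\int\psi\,d\rho\le0$.
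\item[(G3)] \emph{Regularity of observations.} For each $(\theta,x)$ and $\eta>0$ there is a function $\bar g$ with $\int\bar g\,d\nu\le1+\eta$ such that $g_{\theta'}(\cdot\mid x')\le\bar g$ for all $(\theta',x')$ near $(\theta,x)$.
\end{itemize}
Let $\cE_\theta$ be the set of measures on $Z_\theta$ that attain equality in (G2). For an invariant $\rho$ on $Z_\theta$, let $Q_\rho$ be the law of the observations when $\tilde\mu_\theta$ is replaced by $\rho$.

\begin{thm}\label{thm:gibbs}
Assume \textup{(S1)} and \textup{(G3)}, and suppose that the family has a symbolic model satisfying \textup{(G1)} and \textup{(G2)}. Then almost surely, for every limit point $\theta$ of an approximate MLE, there is an ergodic $\rho\in\cE_\theta$ with $Q_\rho=\P_0$. In particular, if $\cE_\theta=\{\tilde\mu_\theta\}$ for all $\theta$, then every approximate MLE is consistent.
\end{thm}

\begin{rmk}
By dominated convergence, (G3) holds if $g_\theta(y\mid x)$ is continuous in $(\theta,x)$ and locally dominated by an integrable function of $y$. It also holds for uniform noise on an interval whose endpoints vary continuously. No positivity, H\"older regularity or logarithmic integrability is required.
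\end{rmk}

\section{Examples}\label{sec:examples}

\subsection{Intermittent maps}

Let $\alpha:\Theta\to(0,1)$ be continuous. On $\sX=[0,1]$ consider the maps of Liverani, Saussol and Vaienti \cite{LSV},
\[
T_\theta(x)=x\big(1+(2x)^{\alpha(\theta)}\big)\quad(x\le\tfrac12),\qquad T_\theta(x)=2x-1\quad(x>\tfrac12).
\]
Each has a unique absolutely continuous invariant probability measure $\mu_\theta$, which is ergodic and has a nonincreasing density. Because of the neutral fixed point at $0$, correlations decay only polynomially.

\begin{thm}\label{thm:lsv}
Assume \textup{(G3)}. Suppose that there is no $\theta\notin[\theta_0]$ for which $\P_0$ is the law of an i.i.d.\ sequence with density $g_\theta(\cdot\mid0)$. Then every approximate MLE is consistent.
\end{thm}

The second hypothesis holds, for instance, when $Y_j$ is $X_j$ plus centered noise, since then $\E_0Y_0>0$.

\subsection{Dispersing billiards}

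For each $\theta$, let $B_{\theta,1},\dots,B_{\theta,d}\subset\R^2$ be compact convex sets with $C^3$ boundaries of strictly positive curvature. Their translates by $\Z^2$ are the \emph{scatterers}, and we assume that these are pairwise disjoint. We assume that the boundaries have parametrizations by the circle depending continuously on $\theta$ in the $C^3$ topology. We also assume \emph{finite horizon}: every line meets the interior of a scatterer.

The state space $\sX=\{1,\dots,d\}\times\mathbb S^1\times[-\pi/2,\pi/2]$ records the position and the angle $\varphi$ of a collision. Let $T_\theta$ be the collision map, and let $\mu_\theta$ be the probability measure proportional to $\cos\varphi\,dr\,d\varphi$, where $r$ is arclength. This measure is invariant and ergodic \cite{CM}.

\begin{thm}\label{thm:billiard}
For every such family and all observation densities satisfying \textup{(G3)}, every approximate MLE is consistent at every $\theta_0\in\Theta$.
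\end{thm}

\subsection{Quadratic maps}

Let $T_a(x)=1-ax^2$ on $[-1,1]$, with $0<a\le2$. The parameter $a$ is \emph{Collet--Eckmann} if $|(T_a^n)'(1)|$ grows exponentially. For $1<\lambda<2$, put
\[
\CE(\lambda)=\{a\in[\lambda,2]:|(T_a^n)'(1)|\ge\lambda^n\text{ for all }n\ge1\}.
\]
We use two known facts.
\begin{itemize}
\item[(Q1)] A Collet--Eckmann map has a unique absolutely continuous invariant probability measure $\mu_a$. This measure is ergodic and describes the orbit of Lebesgue almost every point. The system is modeled by a Young tower with exponential tails over a neighborhood of $0$, and the density of $\mu_a$ is bounded away from zero near $0$. See \cite{BLS,Keller}.
\item[(Q2)] For every $\lambda<2$, the set $\CE(\lambda)$ has positive Lebesgue measure. See \cite[Section 2]{BC} and \cite[Section 3]{MV}.
\end{itemize}
Call a compact set $\sA$ of Collet--Eckmann parameters \emph{$\lambda$-large} if $\sA\cap\CE(\lambda)$ has positive Lebesgue measure. The observations are
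\[
Y_j=bX_j+\sigma\xi_j,
\]
where the $\xi_j$ are independent standard Gaussians, independent of $X_0$. This is the observation model of \cite[Example 5.4]{MMNP}.

\begin{thm}\label{thm:quad}\
\begin{itemize}
\item[\textup{(a)}] There is $\lambda<2$ with the following property. Let $\sA$ be any $\lambda$-large set, and let $\theta=(a,b,\sigma)$ range over $\Theta=\sA\times[10^{-3},2]\times[1/2,2]$. If $\theta_0=(a_0,b_0,\sigma_0)\in\Theta$ has $\sigma_0\ge1$ and $b_0\le\sigma_0/250$, then every approximate MLE satisfies
\[
\liminf_n|\hat\theta_n-\theta_0|>0\quad\text{almost surely}.
\]
\item[\textup{(b)}] Let $b=1$ and $\sigma$ be known, with $\sigma$ sufficiently small. There is $\lambda=\lambda(\sigma)<2$ with the following property. Let $\sA$ be any $\lambda$-large set not containing $2$, let $\Theta=\sA\cup\{2\}$, and let $\theta_0=2$. Then almost surely every approximate MLE lies in $\sA$ for all large $n$.
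\item[\textup{(c)}] In both cases $[\theta_0]=\{\theta_0\}$, and \textup{(S1)--(S3)} and \textup{(S6)} hold. Condition \textup{(S4)} holds if $a\mapsto\mu_a$ is weakly continuous on $\sA$.
\end{itemize}
\end{thm}

\begin{rmk}
The map $a\mapsto\mu_a$ is Borel, being a pointwise limit of averaged images of Lebesgue measure. By (Q2) and Lusin's theorem, there are $\lambda$-large sets on which it is continuous. Hence \cite[Theorem 3.1]{MMNP} becomes false if (S5) is deleted, or is replaced by the existence of Young towers with exponential tails. Since $\sA$ is arbitrary, no further parameter exclusion within $\CE(\lambda)$ restores consistency unless it leaves a null set. The fault lies with the estimator, as Proposition~\ref{prop:split} gives a consistent one for the same models.
\end{rmk}

\section{Proofs of the main results}\label{sec:proofs}

Under (S1), the process $(Y_j)$ is stationary and ergodic \cite[Proposition 6.1]{MMNP}. For $U\subset\Theta$, put
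\[
L_n(U)=\frac1n\log\sup_{\theta\in U}\frac{p_\theta(Y_0^{n-1})}{p_0(Y_0^{n-1})}.
\]
Say that $\theta'$ is \emph{excluded} if it has a neighborhood $U$ with $\limsup_nL_n(U)<0$ almost surely.

\begin{lem}\label{lem:basic}
\textup{(i)} Almost surely, no limit point of an approximate MLE is excluded.

\textup{(ii)} If $r_n:\sY^n\to[0,\infty]$ and $\int r_n\,d\nu^{\otimes n}\le1$, then almost surely $r_n(Y_0^{n-1})\le n^2p_0(Y_0^{n-1})$ for all large $n$.
\end{lem}

\begin{proof}
For (i), countably many of the neighborhoods $U$, taken open, cover the excluded parameters. An approximate MLE almost surely visits each of them only finitely often. For (ii), use $\E_0[r_n/p_0]\le1$, Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:split}}

Fix $\theta'$ at which (S3) and (S4) hold, and a neighborhood $U$ as in (S3). For $V\subset U$, define
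\[
\Gamma(y)=\log^+\sup_{\theta\in U}\frac{\gamma_\theta(y)}{p_0(y)},\qquad G=\E_0\Gamma(Y_0),\qquad
R_{m,V}(w)=\log\sup_{\theta\in V}\frac{p_\theta(w)}{p_0(w)}\quad(w\in\sY^m).
\]
Conditions (S2) and (S3) give $G<\infty$. Since $p_\theta(y_0^{m-1})\le\prod_j\gamma_\theta(y_j)$ and $\log^+x\le x$,
\begin{equation}\label{eq:dom}
\E_0R_{m,U}^+\le mG+\E_0\frac{\prod_{j<m}p_0(Y_j)}{p_0(Y_0^{m-1})}\le mG+1.
\end{equation}
By (S4) and monotone convergence,
\begin{equation}\label{eq:shrink}
\E_0R_{m,V}\downarrow-D_m(\theta')\quad\text{as the ball $V$ shrinks to $\theta'$}.
\end{equation}

\begin{prop}\label{prop:block}
Suppose that \eqref{eq:mix} holds on $U$ for one pair $(m,\ell)$, and that $\kappa_m<\infty$. Then for $V\subset U$, almost surely,
\[
\limsup_nL_n(V)\le\frac{\kappa_m+\ell G+\E_0R_{m,V}}{m+\ell}.
\]
\end{prop}

\begin{proof}
Fix an offset $s\in\{0,\dots,m+\ell-1\}$. Let $I_s$ be the set of $i\in[0,n-m]$ congruent to $s$ modulo $m+\ell$. Let $J_s$ be the set of indices in $[0,n)$ that lie in none of the blocks $[i,i+m)$, $i\in I_s$. Bound $g_\theta$ by $\gamma_\theta$ on $J_s$. The invariance of $\mu_\theta$ and \eqref{eq:mix} then give, for large $n$,
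\[
p_\theta(Y_0^{n-1})\le\prod_{i\in I_s}C_m(\theta,Y_i^{i+m-1})\,p_\theta(Y_i^{i+m-1})\prod_{j\in J_s}\gamma_\theta(Y_j).
\]
The function $\prod_{i\in I_s}p_0(y_i^{i+m-1})\prod_{j\in J_s}p_0(y_j)$ is a probability density on $\sY^n$. Put $H=R_{m,V}+\sup_{\theta\in U}\log C_m(\theta,\cdot)$. By Lemma~\ref{lem:basic}(ii), almost surely for all large $n$ and all $s$,
\[
nL_n(V)\le2\log n+\sum_{i\in I_s}H(Y_i^{i+m-1})+\sum_{j\in J_s}\Gamma(Y_j).
\]
Now sum over $s$. Each $i\in[0,n-m]$ belongs to exactly one $I_s$. Each $j$ belongs to exactly $\ell$ of the sets $J_s$, apart from at most $2m$ indices near the ends. Those indices contribute $o(n)$, because $\Gamma(Y_0)$ is integrable. The ergodic theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:block} and \eqref{eq:shrink}, the parameter $\theta'$ is excluded as soon as
\begin{equation}\label{eq:crit}
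D_m(\theta')>\kappa_m+\ell G\quad\text{for a single }m.
\end{equation}

(a) Let $\theta'\notin[\theta_0]$. Under (S5), the right side of \eqref{eq:crit} is bounded above in $m$. If $D_m(\theta')$ were bounded, the ratios $p_0(Y_0^{m-1})/p_{\theta'}(Y_0^{m-1})$ would form a $\P_{\theta'}$-martingale of mean one that is bounded in $L\log L$. It would be uniformly integrable, so that $\P_0\ll\P_{\theta'}$, contrary to (I). Thus \eqref{eq:crit} holds, and Lemma~\ref{lem:basic}(i) gives consistency. If every $\mu_\theta$ is ergodic, then so is every $\P_\theta$. Distinct ergodic measures are mutually singular, so (I) holds.

(b) Let $\varepsilon>0$. Since $D_m\ge0$, taking $m$ large in Proposition~\ref{prop:block} shows that every $\theta'\in\Theta$ has a neighborhood $V$ with $\limsup_nL_n(V)\le\varepsilon$. By compactness, $\limsup_nL_n(\Theta)\le0$ almost surely. Suppose that $\P_0\ll\P_\theta$ for some $\theta\notin[\theta_0]$. The nonnegative $\P_\theta$-supermartingale $p_0(Y_0^{n-1})/p_\theta(Y_0^{n-1})$ is bounded $\P_\theta$-almost surely, and hence $\P_0$-almost surely. So the constant sequence $\hat\theta_n=\theta$ is an approximate MLE, and it is not consistent.

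(c) The data processing inequality gives
\[
D_m(\theta')\ge-\P_0(A_m)\log\P_{\theta'}(A_m)-\log2.
\]
Under (S6) this grows linearly in $m$, whereas $\kappa_m+\ell_mG\le o(m)$. Hence \eqref{eq:crit} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Let $\theta'\notin[\theta_0]$, so that $D_m(\theta')>0$ for some $m$. By \eqref{eq:dom} and \eqref{eq:shrink}, we can choose first $M$ and then $V$ so that
\[
\sum_{m\le M}2^{-m}\E_0R_{m,V}+\sum_{m>M}2^{-m}\E_0R_{m,U}^+<0.
\]
Apply the ergodic theorem to $R_{1,V},\dots,R_{M,V}$ and to the integrable function $\sum_{m>M}2^{-m}R_{m,U}^+$. This gives $\limsup_n\sup_{\theta\in V}(\Lambda_n(\theta)-\Lambda_n(\theta_0))<0$ almost surely. Conclude as in Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}

We use the bounded differences inequality \cite{McD}. If a function $\Phi$ of $n$ independent variables changes by at most $c$ when one variable is changed, then
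\begin{equation}\label{eq:mcd}
\log\E e^{t(\Phi-\E\Phi)}\le nc^2t^2/8\qquad(t\in\R).
\end{equation}

\begin{lem}\label{lem:sep}
Let $S$ be a continuous map of a compact metric space $W$, and let $z\mapsto g(\cdot\mid z)$ be an $L^1(\nu)$-continuous family of probability densities. Let $\cE$ be a compact convex set of invariant probability measures, none of which gives the observations the law $\P_0$. Then there are $k\ge1$, $\delta>0$ and a measurable $F:\sY^k\to[-1,1]$ with $\E_0F=0$ such that
\[
f(z)=\int F(y_0^{k-1})\prod_{j<k}g(y_j\mid S^jz)\,d\nu^{\otimes k}
\]
is continuous and $\int f\,d\rho\le-2\delta$ for all $\rho\in\cE$.
\end{lem}

\begin{proof}
For any bounded measurable $F$, the function $f$ is continuous, so $\rho\mapsto\int f\,d\rho$ is continuous and affine. For each $\rho\in\cE$, some $F$ with $\E_0F=0$ has $\int f\,d\rho\ne0$. By compactness, finitely many such functions give a continuous affine map from $\cE$ to a Euclidean space whose image misses the origin. Separate this compact convex image from the origin by a linear functional, and rescale.
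\end{proof}

For closed $U\subset\Theta$, let $Z_U$ be the part of $Z$ over $U$. For upper semicontinuous $\chi:Z\to[-\infty,\infty)$, let $\Pi_U(\chi)$ be the supremum of $h(\rho)+\int\chi\,d\rho$ over invariant probability measures $\rho$ on $Z_U$.

\begin{lem}\label{lem:press}
The functional $h(\rho)+\int\chi\,d\rho$ is upper semicontinuous, and
\[
\limsup_n\frac1n\log\sum_{w\in\cI^n}\ \sup_{Z_U\cap[w]}e^{\chi_n}\le\Pi_U(\chi).
\]
Moreover, $\Pi_U(\chi)\downarrow\Pi_{\{\theta'\}}(\chi)$ as the closed ball $U$ shrinks to $\theta'$.
\end{lem}

\begin{proof}
The parameter coordinate is fixed by $S$ and contributes no entropy. Hence $h(\rho)=\inf_n\frac1nH_\rho(\omega_0^{n-1})$, where $H_\rho$ is Shannon entropy, and this is upper semicontinuous. Points in distinct cylinders of length $n$ are $(n,\varepsilon)$-separated for a fixed $\varepsilon>0$. So for continuous $\chi$ the inequality follows from the variational principle \cite[Theorem 9.10]{Walters}.

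For a decreasing sequence of upper semicontinuous functions on a compact space, the maxima decrease to the maximum of the limit. Approximating $\chi$ from above by continuous functions, this extends the inequality to all $\chi$. The same fact gives the last assertion, if the functional is set to $-\infty$ on measures not carried by $Z_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
We treat $\Sigma=\cI^\Z$; in the one-sided case, omit the negative coordinates. For $z=(\theta,\omega)$, write $g(\cdot\mid z)=g_\theta(\cdot\mid\pi z)$. Two densities dominated by the function $\bar g$ of (G3) are within $2\eta$ in $L^1(\nu)$, so $g(\cdot\mid z)$ is $L^1(\nu)$-continuous.

Suppose that $Q_\rho=\P_0$ for some $\rho\in\cE_\theta$. By (G2), almost every ergodic component of $\rho$ lies in $\cE_\theta$. Since $\P_0$ is ergodic, almost every component also gives the observations the law $\P_0$. By Lemma~\ref{lem:basic}(i), it therefore suffices to exclude each $\theta'$ such that $Q_\rho\ne\P_0$ for all $\rho\in\cE_{\theta'}$.

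\emph{Step 1: a tilt with negative pressure.} The set $\cE_{\theta'}$ is compact and convex. Take $k,\delta,F,f$ from Lemma~\ref{lem:sep}, and define $f$ on all of $Z$ by the same formula. The invariant measures on $Z_{\theta'}$ with $\int f\,d\rho\ge-\delta$ form a compact set disjoint from $\cE_{\theta'}$. On this set $h(\rho)+\int\psi\,d\rho\le-c$ for some $c>0$. Together with (G2), this gives
\[
\Pi_{\{\theta'\}}(\psi+tf)\le\max(-\delta t,\ t-c)\qquad(t>0).
\]
Fix $t>0$ so small that $t-c\le-\delta t$ and $k^2t\le\delta/2$. Then fix $\eta>0$ with $(2+2kt)\eta\le\delta t/4$.

\emph{Step 2: one majorant for all nearby parameters.} By Lemma~\ref{lem:press}, (G3) and the compactness of $Z$, we can choose a closed ball $U$ about $\theta'$ and an integer $r$ with two properties. First, $\Pi_U(\psi+tf)\le-\delta t+\eta$. Second, for each word $u$ of length $2r+1$ occurring in $Z_U$, there is $\bar g_u$ with $\int\bar g_u\,d\nu\le1+\eta$ that dominates $g(\cdot\mid\theta,\omega)$ whenever $(\theta,\omega)\in Z_U$ and $\omega_{-r}^r=u$.

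For each word $w=w_{-r}^{n+r-1}$ occurring in $Z_U$, let $z_w$ maximize $\sum_{j=-r}^{n+r-1}\psi\circ S^j$ among the points of $Z_U$ with these coordinates. Since $\psi$ is bounded above, (G1) shows that $\tilde\mu_\theta$ gives this cylinder mass at most $e^{o(n)+\psi_n(z_w)}$, uniformly in $\theta\in U$ and in $w$. Therefore
\begin{equation}\label{eq:major}
\sup_{\theta\in U}p_\theta(y_0^{n-1})\le e^{o(n)}q_n(y_0^{n-1}),\qquad
q_n(y_0^{n-1})=\sum_we^{\psi_n(z_w)}\prod_{j<n}\bar g_{w_{j-r}^{j+r}}(y_j).
\end{equation}

\emph{Step 3: integrating the tilted majorant.} Let $\Phi_n=\sum_{j=0}^{n-k}F(y_j^{j+k-1})$. Fix $w$, and normalize the $n$ factors in \eqref{eq:major} to be probability densities. This costs a factor of at most $(1+\eta)^n$, and the $j$th normalized factor is within $2\eta$ of $g(\cdot\mid S^jz_w)$ in $L^1(\nu)$. Under the resulting product measure, the mean of $\Phi_n$ is thus at most $f_n(z_w)+k+2k\eta n$. Changing one $y_j$ changes $\Phi_n$ by at most $2k$. By \eqref{eq:mcd},
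\[
\int q_ne^{t\Phi_n}\,d\nu^{\otimes n}\le e^{tk}\,e^{n(\eta+2kt\eta+k^2t^2/2)}\sum_we^{(\psi+tf)_n(z_w)}.
\]
Each word of length $n$ has at most $|\cI|^{2r}$ extensions $w$. By Lemma~\ref{lem:press} and the choice of constants, the right side is at most $e^{-\delta tn/2+o(n)}$.

Lemma~\ref{lem:basic}(ii) now gives $q_ne^{t\Phi_n}\le e^{-\delta tn/2+o(n)}p_0$ at $Y_0^{n-1}$, almost surely. The ergodic theorem gives $\Phi_n(Y_0^{n-1})=o(n)$. With \eqref{eq:major}, we obtain $\limsup_nL_n(U)\le-\delta t/2$, so $\theta'$ is excluded.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Consistency of the MLE is not governed by the speed of mixing. It holds for intermittent maps, and it fails for exponentially mixing quadratic maps. In these examples the deciding property is whether the most favorable probabilities of orbit segments, taken over all nearby parameters at once, still obey an entropy inequality.

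We have not settled the H\'enon family. Its homoclinic tangencies resemble critical points, which suggests inconsistency, but we have no proof. The constant $250$ in Theorem~\ref{thm:quad} is not optimized, and we have not determined all noise levels at which the quadratic family is inconsistent. Rates of convergence and asymptotic normality are not addressed here.

\appendix

\section{Proof of Theorem \ref{thm:lsv}}\label{app:lsv}

Take $Z=\Theta\times\{0,1\}^\N$. Each branch of $T_\theta$ extends to a diffeomorphism from a closed half of $[0,1]$ onto $[0,1]$, with derivative greater than $1$ except at $0$. Hence each $\omega$ is the itinerary of exactly one point $\pi(\theta,\omega)$. The map $\pi$ has a closed graph, so it is continuous. On each fiber it is injective off a countable set. Let $\tilde\mu_\theta$ be the law of the itinerary, and let $\psi(\theta,\omega)$ be minus the logarithm of the derivative of the branch $\omega_0$ at $\pi(\theta,\omega)$. The function $\psi$ is continuous.

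Let $I_w$ be the interval of points whose itinerary begins with $w\in\{0,1\}^n$. By the mean value theorem, $|I_w|$ equals $e^{\psi_n}$ at some point of $Z_\theta\cap[w]$. If $w=0^n$, the supremum in (G1) is $1$, and the bound is trivial. Otherwise, every point of $I_w$ reaches $[1/2,1]$ within $n$ steps. For each $\eta>0$ there is $x_\eta\in(0,1/2)$ such that $T_\theta x\le e^\eta x$ for all $x\le x_\eta$ and all $\theta$. So $I_w\subset[x_\eta e^{-\eta n},1]$. A nonincreasing probability density is at most $1/x$ at $x$, and therefore $\tilde\mu_\theta[w]\le x_\eta^{-1}e^{\eta n}|I_w|$. This proves (G1).

By continuity, the oscillation of $\psi_n$ on $Z_\theta\cap[w]$ is $o(n)$ uniformly in $w$. Since $\sum_w|I_w|=1$, the pressure of $\psi$ on $Z_\theta$ is zero, which gives (G2).

Let $\rho\in\cE_\theta$ be ergodic. If $h(\rho)=0$, then $\int\psi\,d\rho=0$, so $\rho$ is the point mass at $0^\infty$. In this case $Q_\rho$ is i.i.d.\ with density $g_\theta(\cdot\mid0)$. If $h(\rho)>0$, then $\rho$ is nonatomic, and $\pi$ carries it isomorphically to an invariant measure whose entropy equals its positive Lyapunov exponent. For a piecewise monotone, piecewise $C^{1+\alpha}$ map, such a measure is absolutely continuous; see \cite{Led} and \cite[Section 8]{Dobbs}. Thus $\rho=\tilde\mu_\theta$. Theorem~\ref{thm:gibbs} now gives the result. \qed

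\section{Proof of Theorem \ref{thm:billiard}}

A \emph{path} for $\theta$ is a finite or bi-infinite polygonal line whose vertices $q_j$ lie on boundaries of scatterers, with the following properties. Consecutive vertices lie on different scatterers. No edge meets the interior of a scatterer. At each interior vertex,
\[
v_j-v_{j-1}=2(\cos\varphi_j)\,n_j,\qquad\cos\varphi_j=v_j\cdot n_j\ge0,
\]
where $v_j$ is the unit direction from $q_j$ to $q_{j+1}$ and $n_j$ is the unit normal pointing out of the scatterer. Paths are thus billiard trajectories in which each tangency may or may not be listed as a vertex. By compactness and finite horizon, the edge lengths $\tau_j$ lie in a fixed interval $[\tau_-,\tau_+]\subset(0,\infty)$, uniformly in $\theta$.

\medskip\noindent\emph{Step 1: a convexity inequality.} Consider two paths for the same $\theta$ that visit the same sequence of scatterers, and mark the second with primes. Put
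\[
\Delta_j=q_j-q_j',\qquad\alpha_j=(v_j-v_j')\cdot\Delta_j,\qquad\beta_j=(v_j-v_j')\cdot\Delta_{j+1}.
\]
Then $\beta_j-\alpha_j=\frac12(\tau_j+\tau_j')|v_j-v_j'|^2$. Convexity gives $n_j\cdot\Delta_j\ge0\ge n_j'\cdot\Delta_j$, so $\alpha_j-\beta_{j-1}\ge0$ by the reflection law. Hence
\begin{equation}\label{eq:convex}
\tau_-\sum_{j=i}^{m}|v_j-v_j'|^2\le\beta_m-\alpha_i.
\end{equation}
We draw three consequences.

(i) \emph{Two such finite paths with the same endpoints coincide.} Indeed, the right side of \eqref{eq:convex} vanishes, so their directions agree.

(ii) \emph{Two such bi-infinite paths coincide.} The $\Delta_j$ are bounded, so the full sum in \eqref{eq:convex} converges. Then $\alpha_j,\beta_j\to0$ as $|j|\to\infty$, and \eqref{eq:convex} forces $v_j=v_j'$ for all $j$. By finite horizon some vertex is not a tangency. There $n_j=n_j'$, so $q_j=q_j'$ by strict convexity. All other vertices then agree.

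(iii) \emph{Only countably many trajectories have two or more tangencies.} Take two nearby finite paths with the same scatterers, each tangent at both its endpoints $q_0$ and $q_{m+1}$. Positive curvature gives $|\Delta_0|=O(|v_0-v_0'|)$. Along the boundary arc from $q_0'$ to $q_0$, the unit tangent is within $O(|v_0-v_0'|)$ of $\frac12(v_0+v_0')$, and the latter vector is orthogonal to $v_0-v_0'$. Hence $\alpha_0=O(|v_0-v_0'|^3)$, and likewise $\beta_m=O(|v_m-v_m'|^3)$. By \eqref{eq:convex}, the number $M=\max_j|v_j-v_j'|$ satisfies $M^2=O(M^3)$. So sufficiently close paths of this kind coincide, and there are countably many.

\medskip\noindent\emph{Step 2: the symbolic model.} Give an edge the symbol $(i,i',k)$ if, up to an integer translation, it runs from $B_{\theta,i}$ to $B_{\theta,i'}+k$. Only finitely many symbols occur. The conditions defining a path are closed. So the pairs consisting of a parameter and a bi-infinite path, modulo $\Z^2$, form a compact space. By (ii), recording the parameter and the symbols maps this space homeomorphically onto a closed invariant set $Z$. Let $\pi$ give the collision at $q_0$, and let $\tilde\mu_\theta$ be the law of the symbols of a $\mu_\theta$-random orbit. Almost every orbit has no tangency, so this is a symbolic model.

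Let $\mathcal K_j$ be the curvature at $q_j$. The curvature of a wavefront just after a collision obeys the recursion \cite[Chapters 3 and 4]{CM}
\begin{equation}\label{eq:front}
\cB_j=\frac{2\mathcal K_j}{\cos\varphi_j}+\frac1{\tau_{j-1}+1/\cB_{j-1}},
\end{equation}
which is continuous and increasing in $\cB_{j-1}\in[0,\infty]$. Start it from the value $0$ at time $-k$, and let $k\to\infty$. The resulting values increase to a solution of \eqref{eq:front}, which we denote by $\cB_j$ from now on. On orbits without tangencies it is the curvature of the unstable front. As an increasing limit of continuous functions, $\cB_0:Z\to(0,\infty]$ is lower semicontinuous. Thus
\[
\psi=-\log(1+\tau_0\cB_0)
\]
is negative and upper semicontinuous. By \eqref{eq:front}, there is a constant $C$ with
\begin{equation}\label{eq:cos}
C^{-1}\cos\varphi_0\le e^\psi\le C\cos\varphi_0.
\end{equation}

\medskip\noindent\emph{Step 3: the upper Gibbs bound.} Fix $w\in\cI^n$ and the initial position $r_0$. Consider the angles $\varphi_0$ for which the orbit follows $w$ without tangencies. On this set the map $\varphi_0\mapsto r_n$ is smooth, and it is injective by (i). The expansion formula for a front issuing from a point \cite[Chapter 3]{CM} reads
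\[
\cos\varphi_n\Big|\frac{\partial r_n}{\partial\varphi_0}\Big|=\tau_0\prod_{j=1}^{n-1}(1+\tau_j\cB_j'),
\]
where $\cB_j'$ solves \eqref{eq:front} with $\cB_0'=\infty$. Monotonicity gives $\cB_j'\ge\cB_j$. With \eqref{eq:cos}, it follows that
\[
\cos\varphi_0\,\Big|\frac{\partial\varphi_0}{\partial r_n}\Big|\le C\tau_-^{-1}e^{\psi_n}.
\]
Change variables from $\varphi_0$ to $r_n$, and integrate over $r_n$ and $r_0$. This yields $\tilde\mu_\theta[w]\le C'\sup_{Z_\theta\cap[w]}e^{\psi_n}$ with $C'$ independent of $\theta$, $n$ and $w$. So (G1) holds.

\medskip\noindent\emph{Step 4: equilibrium states.} Baladi and Demers \cite[Theorem 1.1 with $t=1$]{BD} proved the following for finite horizon tables. Every $T_\theta$-invariant probability measure carried by orbits without tangencies has entropy at most the integral of $\log J^uT_\theta$, where $J^u$ is the unstable Jacobian. Equality holds exactly for $\mu_\theta$.

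By the ergodic decomposition, it is enough to consider an ergodic $\rho$ on $Z_\theta$ with $\int\psi\,d\rho>-\infty$. By \eqref{eq:cos}, $\log\cos\varphi_0$ is $\rho$-integrable. In particular, almost surely no tangency is listed as a vertex.

Suppose that unlisted tangencies occur with positive probability. By recurrence and ergodicity, almost every path then has infinitely many. By (iii), $\rho$ is carried by a countable set. Hence $h(\rho)=0$ and $h(\rho)+\int\psi\,d\rho<0$.

Otherwise $\pi$ carries $\rho$ isomorphically to a $T_\theta$-invariant measure on orbits without tangencies. The quantity $1+\tau_0\cB_0$ is the unstable expansion factor in the metric $\cos\varphi\,|dr|$. Thus $\log J^uT_\theta=-\psi+u\circ T_\theta-u$, where $u+\log\cos\varphi$ is bounded \cite[Chapter 4]{CM}. As $u$ is integrable, the theorem of Baladi and Demers gives $h(\rho)+\int\psi\,d\rho\le0$, with equality exactly when $\rho=\tilde\mu_\theta$.

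So (G2) holds and $\cE_\theta=\{\tilde\mu_\theta\}$. Theorem~\ref{thm:gibbs} applies. \qed

\section{Proof of Theorem \ref{thm:quad}}\label{app:quad}

For a real sequence $x=(x_j)$, write $\|x\|_n^2=\frac1n\sum_{j<n}x_j^2$. A \emph{sign sequence} of $x$ is a sequence $s_j\in\{\pm1\}$ with $s_jx_j\ge0$. The substitution $x=-\cos u$ turns $T_2$ into the full tent map on $[0,\pi]$, and $\mu_2$ into the uniform distribution. Consequently each sign sequence belongs to exactly one orbit of $T_2$, and under $\mu_2$ the signs are independent and uniform. Also $\int|x|\,d\mu_2=2/\pi$ and $\int x^2\,d\mu_2=1/2$.

\begin{lem}\label{lem:track}
For every $\varepsilon>0$ there is $\lambda<2$ such that, for every $\lambda$-large set $\sA$, there is $c>0$ with the following property. For $\mu_2$-almost every $x$ and all large $n$, some $a\in\sA$ satisfies
\[
\mu_a\Big\{z:\big\|(T_a^jz-T_2^jx)_j\big\|_n\le\varepsilon\Big\}\ge c\,2^{-n/2}.
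\]
\end{lem}

\begin{proof}
\emph{Choice of constants.} There are $L\ge1$ and $a_1<2$ with the following property: if $a\ge a_1$, and the $T_a$-orbit of $z$ and the $T_2$-orbit of $x$ share their first $L$ signs, then $|z-x|\le\varepsilon/4$. Otherwise a limit would give two distinct orbits of $T_2$ with a common sign sequence. Put $\eta=\varepsilon^2/(64L)$, and choose $\lambda\in[\max(a_1,1.9),2)$ with $\log(2/\lambda)<\eta^2$.

By (Q1), for some integer $k$ the set
\[
\sA'=\big\{a\in\sA\cap\CE(\lambda):a\le2-1/k,\ \ \mu_a[-r,r]\ge r/k\text{ for all }r\in(0,1]\big\}
\]
has positive outer Lebesgue measure. Write $c_j(a)=T_a^j(0)$. These points are nonzero for $j\ge1$ and $a\in\sA'$.

\medskip\noindent\emph{Step 1: there are many critical itineraries.} Let $a,a'\in\sA'$, and suppose that $c_j(a)$ and $c_j(a')$ have the same sign for $1\le j\le n$. The numbers $v_j=ac_j(a)$ satisfy $v_1=a$ and $v_{j+1}=a-v_j^2$, and $(T_a^i)'(1)=\prod_{j=1}^i(-2v_j)$. Define $v_j'$ in the same way from $a'$, and put $M_i=\prod_{j=1}^i(-v_j-v_j')$. Subtracting the two recursions and telescoping gives
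\[
v_{n+1}-v_{n+1}'=(a-a')\,M_n\Big(1+\sum_{i=1}^n\frac1{M_i}\Big).
\]
Since the signs agree, $|v_j+v_j'|\ge2\sqrt{|v_jv_j'|}$. Hence
\[
|M_i|\ge\big|(T_a^i)'(1)\,(T_{a'}^i)'(1)\big|^{1/2}\ge\lambda^i\qquad(i\le n).
\]
Also $|M_1|=a+a'\ge3.8$. So $\sum_{i=1}^n|M_i|^{-1}\le1/3.8+1/(1.9\cdot0.9)<0.85$. As $|v_{n+1}-v_{n+1}'|\le4$, we conclude that $|a-a'|\le27\lambda^{-n}$.

Let $W_n\subset\{\pm1\}^n$ be the set of sign words of $(c_2(a),\dots,c_{n+1}(a))$ for $a\in\sA'$. Since $c_1=1$, the parameters giving any one word form a set of diameter at most $27\lambda^{-n}$. Therefore $|W_n|\ge c'\lambda^n$ for some $c'>0$.

\medskip\noindent\emph{Step 2: some critical orbit is close to the orbit of $x$.} Let $s$ be uniform on $\{\pm1\}^n$, and let $d_H$ be Hamming distance. Applying \eqref{eq:mcd} to both tails of $d_H(s,W_n)$ gives the standard inequality
\[
\Pr(s\in W_n)\,\Pr\big(d_H(s,W_n)\ge\eta n\big)\le e^{-\eta^2n}.
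\]
The second factor is thus at most $(2/\lambda)^ne^{-\eta^2n}/c'$, which is summable. So for $\mu_2$-almost every $x$ and all large $n$, there is $a\in\sA'$ such that $c_{j+2}(a)$ and $T_2^jx$ have different signs for at most $\eta n$ indices $j<n$. For all but $L\eta n+L$ indices $j<n$, the $L$ signs starting at $j$ then agree. Hence, for large $n$,
\begin{equation}\label{eq:close}
\big\|(c_{j+2}(a)-T_2^jx)_j\big\|_n^2\le\frac{\varepsilon^2}{16}+4L\eta+\frac{4L}n\le\frac{\varepsilon^2}4.
\end{equation}

\medskip\noindent\emph{Step 3: the critical orbit is easy to shadow.} Consider the metric $d(x,x')=|\arccos x-\arccos x'|$, which dominates $|x-x'|$. In this metric every $T_a$ is $2$-Lipschitz, because for $0<|x|<1$,
\[
\frac{|T_a'(x)|\sqrt{1-x^2}}{\sqrt{1-T_a(x)^2}}=2\sqrt{\frac{a-ax^2}{2-ax^2}}\le2.
\]
For $a\in\sA'$, the point $c_2(a)=1-a$ is at distance at least $1/k$ from $\pm1$, and $|T_a^2z-c_2(a)|\le8z^2$. So $d(T_a^2z,c_2(a))\le Cz^2$, with $C$ depending only on $k$. It follows that
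\[
|T_a^j(T_a^2z)-c_{j+2}(a)|\le2^nCz^2\le\varepsilon/2
\]
for all $j<n$ whenever $|z|\le r_n:=(\varepsilon/2C)^{1/2}2^{-n/2}$. By \eqref{eq:close}, the set in the lemma contains $T_a^2[-r_n,r_n]$. By invariance, its measure is at least $\mu_a[-r_n,r_n]\ge r_n/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}\textup{(a)}]
Take $\lambda$ from Lemma~\ref{lem:track} with $\varepsilon=10^{-3}$. Let $(x_j)$ be the orbit of $T_2$ whose signs are those of the noise variables $(\xi_j)$. Then $x_0$ has law $\mu_2$. The modulus $|x_j|=\sqrt{(1-x_{j+1})/2}$ depends only on $\xi_{j+1},\xi_{j+2},\dots$, so
\[
\E[\xi_0x_0]=\E|\xi_0|\,\E|x_0|=(2/\pi)^{3/2}.
\]
By the ergodic theorem, almost surely,
\[
\|\xi-x\|_n^2\to\tfrac32-2(2/\pi)^{3/2}=0.4841\ldots<0.696^2.
\]
Let $a$ be given by the lemma, and let $z=(z_j)$ be the $T_a$-orbit of a point in the set appearing there. For large $n$,
\[
\|Y/\sigma_0-z\|_n\le\|\xi-x\|_n+b_0/\sigma_0+\varepsilon\le0.701.
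\]
The parameter $\theta=(a,\sigma_0,\sigma_0/\sqrt2)$ lies in $\Theta$. Restricting the integral that defines $p_\theta$ to this set gives
\[
p_\theta(Y_0^{n-1})\ge c\,2^{-n/2}(\pi\sigma_0^2)^{-n/2}e^{-0.701^2n}.
\]
Since $0.701^2<0.4915$, almost surely
\begin{equation}\label{eq:low}
\liminf_n\ \sup_\theta\tfrac1n\log p_\theta(Y_0^{n-1})\ge-\tfrac12\log(2\pi\sigma_0^2)-0.4915.
\end{equation}

On the other hand, every sequence $z$ in $[-1,1]$ satisfies $\|Y-bz\|_n\ge\sigma_0\|\xi\|_n-b_0-b$, and $\|\xi\|_n\to1$. Suppose that $\theta_n\to\theta_0$ along a subsequence. Along that subsequence,
\[
\limsup\tfrac1n\log p_{\theta_n}(Y_0^{n-1})\le-\tfrac12\log(2\pi\sigma_0^2)-\tfrac12\Big(1-\frac2{250}\Big)^2<-\tfrac12\log(2\pi\sigma_0^2)-0.492.
\]
Comparison with \eqref{eq:low} shows that, almost surely, $\theta_0$ is not a limit point of an approximate MLE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}\textup{(b)}]
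Let $s_j$ be the sign of $X_j$. By Fano's inequality, the conditional entropy $H(s_0\mid Y_0)$ tends to $0$ with $\sigma$. Take $\sigma$ so small that it is at most $\frac14\log2$. The signs are independent and uniform, so the mutual information satisfies
\[
I(X_0;Y_0^{n-1})\ge I(s_0^{n-1};Y_0^{n-1})\ge n\log2-\sum_{j<n}H(s_j\mid Y_j)\ge\tfrac34n\log2.
\]
We also have $-\E_0\log p_0(Y_0^{n-1})=\frac n2\log(2\pi e\sigma^2)+I(X_0;Y_0^{n-1})$. Under (S1) and (S2), which are checked in part (c), $\frac1n\log p_0(Y_0^{n-1})$ converges almost surely to the limit of its expectations; see \cite{Barron} and \cite[Proposition 6.2]{MMNP}. Thus
\[
\lim_n\tfrac1n\log p_0(Y_0^{n-1})\le-\tfrac12\log(2\pi\sigma^2)-\tfrac12-\tfrac34\log2.
\]
Apply Lemma~\ref{lem:track} with $\varepsilon=\sigma/10$ to $x=X_0$. The orbits $z$ that it provides satisfy $\|Y-z\|_n\le\sigma\|\xi\|_n+\sigma/10$. Therefore
\[
\liminf_n\ \sup_{a\in\sA}\tfrac1n\log p_a(Y_0^{n-1})\ge-\tfrac12\log(2\pi\sigma^2)-\tfrac12(1.1)^2-\tfrac12\log2.
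\]
The second bound exceeds the first by $\frac14\log2-0.105>0$. So an approximate MLE equals $2$ only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}\textup{(c)}]
Condition (S1) is part of (Q1). Conditions (S2) and (S3) hold because $\gamma_\theta$ is uniformly bounded and $|\log p_0(y)|\le C(1+y^2)$. The function $p_\theta(y_0^{n-1}\mid x)$ is jointly continuous in $(\theta,x)$, so weak continuity of $a\mapsto\mu_a$ gives (S4).

Suppose that, for some $\theta=(a,b,\sigma)$, some $T_a$-invariant probability measure gives the observations the law $\P_0$. Since the state is bounded, $\log\E e^{tY_0}=\sigma^2t^2/2+O(|t|)$, and so $\sigma=\sigma_0$. Dividing characteristic functions, we see that $(bX_0,bX_1)$ has the same law as $(b_0X_0,b_0X_1)$ has under $\theta_0$. This law is nonatomic, and it is carried by both of the parabolas
\[
v=b-(a/b)u^2\qquad\text{and}\qquad v=b_0-(a_0/b_0)u^2.
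\]
The parabolas therefore coincide, and $\theta=\theta_0$. In particular, $[\theta_0]=\{\theta_0\}$.

For $\theta\ne\theta_0$, we may thus apply Lemma~\ref{lem:sep} with $\cE$ the set of all $T_a$-invariant probability measures. Limits of empirical measures of orbits are invariant, so for large $n$,
\[
\max_x\frac1n\sum_{j=0}^{n-k}f(T_a^jx)\le-\tfrac32\delta.
\]
Let $A_n=\{y_0^{n-1}:\sum_{j=0}^{n-k}F(y_j^{j+k-1})\ge-\delta n\}$. The ergodic theorem gives $\P_0(A_n)\to1$. Applying \eqref{eq:mcd} conditionally on $X_0$ shows that $\P_\theta(A_n)$ decays exponentially. This is (S6).
\end{proof}

\end{document}
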